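# Quantum statistics of fermionic networks at all temperatures: the distance to an ideal Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growing network of Hisakado and Mori in the fermionic range $-1<\omega<0$, where each new node selects $r$ different older nodes. We prove that the out-degrees of $n$ nodes can be coupled to an ideal gas of independent nodes with a total mean error of order $\sqrt n$, and that no coupling does better. The constants depend only on $r$ and $\omega$. They do not depend on the temperature or the distribution of energies, and no moment condition is needed. As a consequence, the energy-resolved degree distribution converges at the rate $n^{-1/2}$, uniformly down to zero temperature. The Fermi-like function $1/(e^{\beta(\epsilon-\mu)}-\omega)$ is exact if and only if $r/|\omega|$ is an integer, and we give the exact function in the other cases. For regular densities of states, the number of excitations of the Fermi sea at low temperature $T$ is of order $nT+\sqrt n$.

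## I. Introduction

Growing networks give simple examples of quantum statistics far from equilibrium. When the nodes of the Barabási–Albert model [1] carry a fitness, their links follow Bose statistics and can condense [2]. A growing Cayley tree, which is a form of invasion percolation with temperature [3], follows Fermi statistics [4].

Hisakado and Mori [5] joined the two behaviors in one model by giving outgoing links a weight $\omega$. From a rate equation they obtained the occupation function

$$\frac{1}{e^{\beta(\epsilon-\mu)}-\omega},\tag{1}$$

and they predicted Fermi degeneracy for $\omega<0$. Their derivation replaces the partition function by its mean. They also note that the rate equation is only approximate when the popularity of a node can become negative.

The Bose side has a developed rigorous theory [6–8]. On the Fermi side, the closest result is due to Iyer [9], who extended the branching-process method of [10] to trees with fitness. His theorem proves the prediction of [4]. It also gives the almost sure limit of the model of [5] when each node makes one link. It has no rate of convergence. Fluctuation theorems for the underlying branching processes are available for a fixed reproduction law [11].

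These results leave two gaps. First, the network is not a branching process when a node selects several different nodes. Second, a theorem for a fixed fitness law does not control the degenerate regime, in which the temperature decreases as the network grows.

In this paper we close both gaps for $-1<\omega<0$. We compare the whole sequence of out-degrees with an ideal gas and find the order of the distance, with matching upper and lower bounds that hold for every fitness law. The proof never estimates the partition function. It writes conservation of links as a renewal equation, whose kernel turns out to be log-convex for every fitness law.

Section II defines the network and the occupation function. Section III states and proves the comparison theorem. Section IV derives the statistics and the low-temperature behavior, and Section V concludes.

## II. Networks

Fix an integer $r\ge1$ and $-1<\omega<0$. The nodes have independent real energies $\epsilon_i$ with an arbitrary distribution $G$, and $\beta=1/T\in(0,\infty)$. The popularity of node $i$ is $l_i=k_i^{IN}+\omega k_i^{OUT}$. Here $k_i^{IN}$ counts the nodes that $i$ selected, and $k_i^{OUT}$ counts the nodes that selected $i$.

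As in [5], the network starts from the complete graph on $r+1$ nodes. Each new node selects $r$ different nodes. We draw them successively without replacement, with weights $e^{-\beta\epsilon_i}\max(l_i,0)$. If fewer than $r$ weights are positive, all nodes of positive weight are selected.

A node with $k^{IN}=r$ can receive at most

$$K=\lceil r/|\omega|\rceil\ge r+1$$

links. Its weight at $k^{OUT}=k$ is its fitness times $w_k$, where $w_k=r-|\omega|k$ for $k<K$ and $w_K=0$.

A shortage of selectable nodes can occur only at the start. A node that makes $s\ge1$ links increases the total unused capacity by $\lceil s/|\omega|\rceil-s\ge1$. This capacity is positive initially, and each node holds at most $K$ of it. Hence at least $r$ nodes are selectable once the network has $r+1+rK$ nodes.

We call these first nodes the *seed* and label the later nodes $1,2,\dots$. Let $k_i(j)$ be $k_i^{OUT}$ just after node $j$ has joined. The seed has bounded capacity, so

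$$\sum_{i\le j}k_i(j)=rj+O(1).\tag{2}$$

Unless stated otherwise, the positive constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $r$ and $\omega$. They may change from line to line. We write $x_\pm=\max(\pm x,0)$.

### A. Degree distribution of one node

Let $Y(u)$ be the birth process that starts at $0$ and jumps from $k$ to $k+1$ at rate $w_k$. If it is run for an independent exponential time of rate $z$, it reaches $k$ with probability

$$q_k(z)=\prod_{h=0}^{k-1}\frac{w_h}{w_h+z}.$$

This is the product form familiar from trees [9, 10]. Summing $zq_{k+1}=w_k(q_k-q_{k+1})$ over $0\le k<K$ gives

$$(z+|\omega|)\sum_{k=1}^Kq_k=r+(|\omega|K-r)q_K.$$

With $z=e^{\beta(\epsilon-\mu)}$, we define the occupation function

$$\bar n(\epsilon)=\frac1r\sum_{k=1}^Kq_k(z)=\frac1{z-\omega}\left[1+\Big(\frac{|\omega|K}{r}-1\Big)\prod_{h=0}^{K-1}\frac{w_h}{w_h+z}\right].\tag{3}$$

It decreases from $K/r>1$ to $0$ as $z$ increases. Thus a unique chemical potential $\mu$ satisfies $\int\bar n\,dG=1$.

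Give each node an independent copy $Y_i$ of $Y$, and set

$$F_i=e^{-\beta(\epsilon_i-\mu)},\qquad X_i(u)=Y_i(F_iu),\qquad m(u)=\mathbb E X_i(u).$$

The function $m$ is continuous and strictly increasing, with $m(0)=0$ and $m(\infty)=K$. The choice of $\mu$ gives the first identity below, and comparison of a monotone sum with its integral gives the second:

$$\int_0^\infty e^{-u}m(u)\,du=r,\qquad \sum_{i\le j}m\big(\log(j/i)\big)=rj+O(1).\tag{4}$$

### B. The network in continuous time

We adapt the embedding of Athreya and Karlin [12] to the selection of different nodes. Put $\tau_0=0$.

During step $j$, which begins at time $\tau_{j-1}$, every existing node runs its birth process $X_i$. Seed nodes use the rates given by their own popularities. A node whose process jumps is selected, and its process is *frozen* for the rest of the step. The step ends at the time $\tau_j$ of the $r$-th selection. Node $j$ then joins and starts $X_j$.

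Since exponential times have no memory, this produces exactly the selection rule above. We will use three properties of the construction.

1. The time $\tau_i$ is determined by the seed and the pairs $(\epsilon_h,Y_h)$ with $h<i$.
2. At most $r$ nodes are frozen at any time.
3. We have $k_i(j)=X_i(a_i)$, where $a_i\le\tau_j-\tau_i$ is the time for which $i$ has run. Given the history up to $\tau_j$, including the energies, the processes $X_i(a_i+\cdot)$ are independent birth processes with rates $F_iw_k$.

## III. Quantum statistics and networks

We define the *ideal gas* by

$$\xi_i(j)=X_i\big(\log(j/i)\big),\qquad i\le j.$$

Its nodes are independent. They are coupled to the network by the construction of Section II B, and we set

$$D_n=\max_{j\le n}\sum_{i\le j}|k_i(j)-\xi_i(j)|.$$

**Theorem.** *The following statements hold for every $\beta$ and every $G$, with constants depending only on $r$ and $\omega$.*

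*(a) For all $n$ and $1\le y\le n^{1/16}$,*

$$\mathbb P\big(D_n>Cy\sqrt n\big)\le Ce^{-cy^2}.$$

*In particular, $\mathbb ED_n\le C\sqrt n$, and $D_n=O(\sqrt{n\log\log n})$ almost surely.*

*(b) For $n\ge C$, every coupling of the network and the ideal gas satisfies*

$$\mathbb E\sum_{i\le n}|k_i(n)-\xi_i(n)|\ge c\sqrt n.$$

The proof compares the true ages $\tau_j-\tau_i$ with the ideal ages $\log(j/i)$. At low temperature they can be very different, so we compare their images under $m$. Throughout, $\alpha=1/16$.

### A. The renewal kernel

Put $\nu=m/r$, write $\nu(du)=\nu'(u)\,du$, and define

$$\kappa(u)=\int_0^\infty e^{-v}\nu'(u+v)\,dv.$$

By (4), $\kappa(0)=1$. The definition also gives

$$\nu'=\kappa-\kappa',\qquad \nu[u,u+1]\le e\,\kappa(u),\qquad \int_u^\infty e^{-v}\nu(dv)=e^{-u}\kappa(u).\tag{5}$$

**Lemma 1.** *The function $m$ is concave. The function $\kappa$ is log-convex and decreases to $0$.*

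*Proof.* The forward equations give, for $k<K$,

$$p_k(u):=\mathbb P(Y(u)=k)=\binom{r/|\omega|}{k}e^{-ru}\big(e^{|\omega|u}-1\big)^k.$$

Let $\phi=\mathbb EY$, so that $\phi'=\sum_{k<K}w_kp_k$. Differentiating once more gives

$$(\log\phi')'=-|\omega|+(|\omega|-w_{K-1})\,\frac{w_{K-1}p_{K-1}}{\sum_{k<K}w_kp_k}.$$

Here $0<w_{K-1}\le|\omega|$. The fraction is at most $1$, and it is nondecreasing because each $p_k/p_{K-1}$ is nonincreasing. Hence $\phi'$ is decreasing and log-convex.

By Hölder's inequality, mixtures of log-convex functions are log-convex. Therefore $m'(u)=\mathbb E[F_1\phi'(F_1u)]$ is decreasing and log-convex, and so is $\kappa$. Concavity gives $m'(u)\le K/u$, so $\kappa\to0$. ∎

Thus $\pi(du)=-\kappa'(u)\,du$ is a probability distribution with a log-convex tail, that is, with a decreasing failure rate. Brown's theorem [13] states that the renewal function of such a distribution is concave. So the renewal measure $U=\sum_{k\ge0}\pi^{*k}$ consists of a unit atom at $0$ and a nonincreasing density.

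Write $U(v)=U[0,v]$, with $U(v)=0$ for $v<0$. The renewal equation gives $\int_{[0,v]}\kappa(v-s)\,U(ds)=1$. Together with concavity, it yields, for $v,b\ge0$,

$$U(v)\le\frac1{\kappa(v)},\qquad U(2v)\le2U(v),\qquad \int\big[U(b)-U(b-u)\big]\pi(du)=1.\tag{6}$$

Let $U_u=U-U*\delta_u$. Since the density of $U$ is nonincreasing, the total variation measure of $U_u$ satisfies

$$|U_u|[0,\infty)\le2U(u),\qquad |U_u|[b,\infty)\le U(b)-U(b-u)\quad\text{for }u<b.\tag{7}$$

### B. Stability of the ages

This step is deterministic. For times $0<\tau_1<\dots<\tau_n$ and real $s\le\tau_n$, define

$$N(s)=\#\{i:\tau_i\le s\},\qquad M(s)=N(s)-\sum_{\tau_i\le s}\nu(s-\tau_i).$$

**Lemma 2.** *Suppose that $\sigma\ge1$ and that*

$$|M(s')-M(s)|\le\sigma\Big(\frac{N(s')-N(s)+1}{n}\Big)^{\alpha}\quad\text{for all }s\le s'\le\tau_n.\tag{8}$$

*Then $\sum_{i\le n}|m(\tau_n-\tau_i)-m(\log(n/i))|\le C\sigma$.*

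*Proof.* Put $t=\tau_n$, $\delta=\sigma/n$ and

$$x(u)=N(t-u)-ne^{-u}.$$

We may assume $\delta<1$, since the sum is at most $Kn$. Since $M$ vanishes at negative times, (8) gives $|M|\le2\sigma$.

The sets $\{i:t-\tau_i\ge u\}$ and $\{i:\log(n/i)\ge u\}$ are both initial segments. Hence the sum in the lemma equals

$$r\int\big|N(t-u)-\lfloor ne^{-u}\rfloor\big|\,\nu(du)\le r\int|x|\,d\nu+K.$$

Also $\int x\,d\nu=-M(t)$. It therefore suffices to prove

$$\int x_-\,d\nu\le C\sigma.\tag{9}$$

Note that $x_-(u)\le ne^{-u}$.

#### i. A pointwise bound

Let $V(s)=N(s)-\int_0^sN$. We claim that $V-V*\pi=M$. This is the usual ladder-height factorization [14], and it can be checked one node at a time. A node of age $u$ contributes $1-u$ to $V$. It contributes $\kappa(u)-\int_0^u\kappa$ to $V-V*\pi$, and this equals $1-\nu(u)$ by (5).

It follows that $V=U*M$. By (6) and (7), for $s\le t$,

$$|V(s)-V(s-v)|\le\frac{2}{\kappa(v)}\sup_{s'\le s}|M(s')|.\tag{10}$$

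Put $W(u)=V(t)-V(t-u)$. Then $W(u)=-x(u)-\int_0^ux$. Solving for $x$ gives

$$x(u)=-e^{-u}W(u)+\int_0^ue^{-v}\big[W(u-v)-W(u)\big]\,dv.\tag{11}$$

Split each increment of $V$ in (11) into pieces of length at most $1$, and apply (10). An increment of length $v$ needs at most $1+v$ pieces, so

$$|x(u)|\le\frac{12\sigma}{\kappa(\min(u,1))}.\tag{12}$$

#### ii. Ages $u\ge1$

Let $u_*=\max\{1,\log(\kappa(1)/\delta)\}$. By (5), the ages $u\ge u_*$ contribute at most $ne^{-u_*}\kappa(1)\le\sigma$ to (9).

For $1\le u<u_*$ we have $\sigma/\kappa(1)\le ne^{-u}$. So (12) gives $N(t-u/2)+1\le14ne^{-u/2}$. By (8),

$$|M(s)|\le C\sigma e^{-\alpha u/2}\quad\text{for }s\le t-u/2.$$

Use this bound in (10) and (11) for $v\le u/2$. In the remaining terms of (11), use $|M|\le2\sigma$ and the exponential factors. This gives

$$|x(u)|\le C\sigma e^{-\alpha u/2}/\kappa(1).$$

Since $\nu[k,k+1]\le e\kappa(1)$ for $k\ge1$, these ages contribute at most $C\sigma$.

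#### iii. Ages $u\le1$

Let $u_0=\sup\{u\le1:\kappa(u)\ge\delta\}$. If $u_0<1$, then by (5) the ages in $(u_0,1]$ contribute at most $n\kappa(u_0)=\sigma$.

On $[0,u_0]$, (11) gives $|x(u)|\le|W(u)|+\int_0^u|W|$. We have $|W(s)|\le4\sigma/\kappa(s)$ and $\nu[s,1]\le e\kappa(s)$, and also $\nu(du)=\pi(du)+\kappa(u)\,du$. Therefore

$$\int_0^{u_0}|x|\,d\nu\le C\sigma+\int_0^{u_0}|W|\,d\pi.$$

To bound the last integral, write

$$W(u)=M(t)\,U_u[0,\infty)+\int\big[M(t-s)-M(t)\big]U_u(ds).\tag{13}$$

Here $U_u[0,\infty)=\lim_{b\to\infty}[U(b)-U(b-u)]$. By (6) and Fatou's lemma, the first term of (13) contributes at most $2\sigma$.

For $\ell=0,1,\dots$, let

$$b_\ell=\inf\{s\ge0:\ n-N(t-s)+1\ge n2^{-\ell}\}.$$

Then (8) implies $|M(t-s)-M(t)|\le2\sigma\sum_\ell2^{-\alpha\ell}\mathbf 1\{s\ge b_\ell\}$. Moreover, (6) and (7) give

$$\int_0^{u_0}|U_u|[b_\ell,\infty)\,\pi(du)\le1+2I_\ell,\qquad I_\ell=\int_{[b_\ell,u_0]}U(u)\,\pi(du).$$

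We show that $I_\ell\le C(1+\ell)$. We may assume $b_\ell<u_0$, since otherwise $I_\ell=0$. Applying (12) at $s\downarrow b_\ell$ gives

$$2^{-\ell}\le b_\ell+13\delta/\kappa(b_\ell).$$

So at least one of the following cases holds.

- $b_\ell\ge2^{-\ell-1}$. Then $\ell+1$ intervals of the form $[v,2v]$ cover $[b_\ell,1]$. Each contributes at most $\kappa(v)U(2v)\le2$ to $I_\ell$.
- $\kappa(b_\ell)/\delta\le26\cdot2^\ell$. Then $U\le1/\kappa$ gives $I_\ell\le\log(\kappa(b_\ell)/\kappa(u_0))\le\log(26\cdot2^\ell)$.

Since $\sum_\ell2^{-\alpha\ell}(1+\ell)<\infty$, this proves (9). ∎

### C. Fluctuations at the true ages

We use a standard martingale inequality of Freedman's type [15]. Let $Z_i\in[0,K]$ be adapted to a filtration, with conditional means $\bar Z_i$ given the past. For $0<\theta\le1$ and $\zeta>0$,

$$\mathbb P\Big(\Big|\sum_i(Z_i-\bar Z_i)\Big|>\theta\sum_i\bar Z_i+\frac{K\zeta}{\theta}\Big)\le2e^{-\zeta}.\tag{14}$$

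Indeed, convexity and $e^{\pm\theta}-1\le\pm\theta+\theta^2$ show that $\exp\big(\sum_i[\pm\theta(Z_i-\bar Z_i)-\theta^2\bar Z_i]/K\big)$ is a supermartingale.

Now return to the network. For $i<j$, put

$$u_i=\tau_j-\tau_i,\qquad u_i^0=\log(j/i),\qquad d_i=m(u_i)-m(u_i^0),\qquad \Delta_j=\sum_{i<j}|d_i|.$$

The dependence on $j$ is suppressed where it is clear. The node $i=j$ contributes zero to all sums below.

**Lemma 3.** *With probability at least $1-Ce^{-cn^{1/8}}$, for all $j\le n$ and both signs,*

$$\Big|\sum_{i<j}\big(k_i(j)-\xi_i(j)\big)_\pm-\sum_{i<j}(d_i)_\pm\Big|\le C\big(n^{-1/8}\Delta_j+n^{3/8}\big).\tag{15}$$

*Proof.* We may assume that $n$ is large. Put $\theta=n^{-1/8}$. The age $u_i$ depends on $X_i$, so we first round it to a member of a small family of predictable ages.

#### i. Rounding

Form a deterministic grid from the following ages:

- the points $0$, $1/n$, $n$ and $\infty$;
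- all $u<1/n$ for which $m(1/n)-m(u)=(1+\theta)^\ell/n$ for some integer $\ell\ge0$;
- all $u>n$ for which $m(u)-m(n)$ has the same form.

The grid has at most $B=C\theta^{-1}\log n$ points.

If $u_i\notin[1/n,n]$, let $u_i^-\le u_i\le u_i^+$ be the neighboring grid points. Since $u_i^0\in[1/n,n]$, we have

$$m(u_i^+)-m(u_i^-)\le\theta|d_i|+1/n.$$

The indices with $u_i\in[1/n,n]$ form an interval. If it is nonempty, let $i_0$ be its first index, and round $u_{i_0}$ down to a multiple $s$ of $n^{-2}$. On this interval put

$$u_i^-=s+\tau_{i_0}-\tau_i,\qquad u_i^+=u_i^-+n^{-2}.$$

Then $u_i^-\le u_i\le u_i^+$ and $u_i^-\ge1/(2n)$. Since $m'(u)\le K/u$, we get $m(u_i^+)-m(u_i^-)\le2K/n$. Altogether,

$$\sum_{i<j}\big[m(u_i^+)-m(u_i^-)\big]\le\theta\Delta_j+2K.\tag{16}$$

#### ii. Concentration

Consider all age profiles $(v_i)_{i<j}$ built as follows. Divide the indices into at most $B+1$ intervals. On each interval, use either a constant from the grid or the values $(s+\tau_{i_0}-\tau_i)_+$. In the second case, $i_0$ is the first index of the interval and $s\in n^{-2}\mathbb Z\cap[0,n+1]$. Include also the profile $(u_i^0)$.

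For all $j\le n$ together, there are at most $e^{CB\log n}$ such rules. Since $u_i$ is monotone in $i$, the profiles $(u_i^\pm)$ are always among them.

For each fixed rule, $v_i$ is determined by the seed and the nodes before $i$, by property 1. For two rules $v,v'$, monotonicity of $X_i$ shows that $(X_i(v_i)-X_i(v_i'))_+$ has conditional mean $(m(v_i)-m(v_i'))_+$.

Apply (14) to all pairs of rules, with $\zeta$ a sufficiently large multiple of $B\log n$. Then $K\zeta/\theta=O(n^{3/8})$, and the total failure probability is at most $Ce^{-n^{1/8}}$. Outside this event, the pairs $(u^+,u^-)$, $(u^-,u^0)$ and $(u^0,u^-)$, together with (16), give

$$\sum_i\big[X_i(u_i^+)-X_i(u_i^-)\big]=O(\theta\Delta_j+n^{3/8}),\tag{17}$$

$$\sum_i\big(X_i(u_i^-)-\xi_i(j)\big)_\pm=\sum_i(d_i)_\pm+O(\theta\Delta_j+n^{3/8}).\tag{18}$$

#### iii. Frozen nodes

With $a_i$ as in property 3, put $h_i=(u_i^--a_i)_+$ and $Z_i=X_i(a_i+h_i)-X_i(a_i)$. Then

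$$|k_i(j)-X_i(u_i^-)|\le X_i(u_i^+)-X_i(u_i^-)+Z_i.\tag{19}$$

It remains to show that $\sum_iZ_i=O(n^{3/8})$.

The quantity $h_i$ is at most the time for which $i$ is frozen during $[\tau_j-u_i^-,\tau_j]$. By property 2, the nodes with $u_i^-\in(b/2,b]$ therefore satisfy $\sum h_i\le rb$. At most $B+C\log n$ dyadic ranges $(b/2,b]$ are occupied. Hence

$$\sum_{h_i>0}h_i/u_i^-\le CB.\tag{20}$$

Given the history up to $\tau_j$, the $Z_i$ are independent, with means

$$\bar Z_i\le\mathbf 1\{k_i(j)<K\}\min(K,rF_ih_i).$$

Except with probability $Cne^{-cn^{1/8}}$, every $Y_i$ with $i\le n$ reaches $K$ by time $n^{1/8}$. On this event, $k_i(j)<K$ implies $F_ia_i\le n^{1/8}$. Thus, whenever $h_i>0$,

$$\bar Z_iu_i^-=\bar Z_i(a_i+h_i)\le(rn^{1/8}+K)h_i.$$

By (20), $\sum_i\bar Z_i\le Cn^{1/8}B=O(n^{3/8})$.

Apply (14) conditionally, with $1$ in place of $\theta$ and $\zeta=n^{1/8}$, and take a union bound over $j$. This gives $\sum_iZ_i=O(n^{3/8})$ with the required probability. Equations (17)–(19) now give (15). ∎

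### D. Proof of the theorem

#### i. Upper bound

The fluctuation of the number of links in the ideal gas is

$$S_j=\sum_{i\le j}\big[\xi_i(j)-m(\log(j/i))\big],\qquad S_0=0.$$

Let $H$ be the smallest number such that

$$|S_j-S_{j'}|\le H\sqrt n\,\big(|j-j'|/n\big)^\alpha\quad\text{for all }j,j'\le n.$$

An increment of $S$ over $\lambda$ steps is a centered sum of independent variables in $[0,K]$. By (4), their total mean is $O(\lambda)$. So (14), with $\theta=\min(1,\sqrt{\zeta/\lambda})$, bounds the increment by $C(\sqrt{\lambda\zeta}+\zeta)$ except with probability $2e^{-\zeta}$.

Take $\zeta=y^2(n/\lambda)^{3/8}$. For $1\le y\le n^{1/16}$, the bound is at most $Cy\sqrt n(\lambda/n)^\alpha$. Summed over all dyadic intervals in $[0,n]$, the failure probability is at most $Ce^{-y^2/2}$. Every interval is a union of dyadic intervals with at most two of each length. Hence

$$\mathbb P(H>Cy)\le Ce^{-y^2/2}.\tag{21}$$

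Work now on the event of Lemma 3, and put $\Delta^*=\max_{j\le n}\Delta_j$. By conservation of links, Eq. (2),

$$rM(\tau_j)=\sum_i\big(k_i(j)-\xi_i(j)\big)-\sum_id_i+S_j+O(1).$$

Lemma 3 then gives

$$rM(\tau_j)=S_j+O\big(n^{-1/8}\Delta^*+n^{3/8}\big).$$

For $\tau_j\le s<\tau_{j+1}$ we have $M(\tau_{j+1})-1\le M(s)\le M(\tau_j)$. Therefore (8) holds with

$$\sigma=C\big[(H+1)\sqrt n+n^{-1/16}\Delta^*\big].$$

It then also holds with any $j\le n$ in place of $n$. Lemma 2 gives

$$\Delta^*\le C(H+1)\sqrt n+Cn^{-1/16}\Delta^*.$$

For $n\ge C$ the last term can be absorbed, so $\Delta^*\le C(H+1)\sqrt n$. Adding the two cases of (15) gives $D_n\le C(H+1)\sqrt n$.

With (21), this proves the tail bound for large $n$. The bound $D_n\le Kn$ handles small $n$. Integrating the tail, and using $D_n\le Kn$ beyond its range, gives the bound on the mean. The almost sure bound follows from the Borel–Cantelli lemma along $n=2^\ell$, since $D_n$ is nondecreasing.

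#### ii. Lower bound

By (2) and (4), every coupling satisfies

$$\sum_{i\le n}|k_i(n)-\xi_i(n)|\ge|S_n|-C.$$

Let $u_1=\min\{1,\tfrac12\log(K/r)\}$. By (4) and monotonicity, $m(u)\le re^u$. By (4) and concavity, $m(u)\ge u\,m(1)\ge ru$ for $u\le1$. So for $u\in[u_1/2,u_1]$, the mean $m(u)$ lies in a fixed compact interval $J\subset(0,K)$.

The law of $Y(v)$ is continuous in $v\in[0,\infty]$. It is degenerate only at the endpoints, where $Y$ equals $0$ or $K$. Compactness therefore gives

$$\operatorname{Var}X_i(u)\ge\min_{v\in[0,\infty],\ b\in J}\mathbb E\big(Y(v)-b\big)^2\ge c.$$

For large $n$, at least $cn$ nodes have their ideal age in $[u_1/2,u_1]$. Thus $\mathbb ES_n^2\ge cn$, while $\mathbb ES_n^4\le Cn^2$. Hölder's inequality gives

$$\mathbb E|S_n|\ge\frac{(\mathbb ES_n^2)^{3/2}}{(\mathbb ES_n^4)^{1/2}}\ge c\sqrt n.$$

This proves (b). ∎

## IV. Fermion-type network

### A. Occupation numbers

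**Corollary 1.** *For every $\beta$, $G$ and $n$, and for $1\le k\le K$,*

$$\mathbb E\sup_{\epsilon}\left|\frac{\#\{i\le n:\epsilon_i\le\epsilon,\ k_i(n)\ge k\}}{n}-\int_{(-\infty,\epsilon]}q_k\big(e^{\beta(\epsilon'-\mu)}\big)\,G(d\epsilon')\right|\le\frac C{\sqrt n}.$$

*Consequently,*

$$\mathbb E\sup_\epsilon\left|\frac1{rn}\sum_{i\le n:\ \epsilon_i\le\epsilon}k_i(n)-\int_{(-\infty,\epsilon]}\bar n\,dG\right|\le\frac C{\sqrt n}.$$

*Proof.* Replacing $k_i(n)$ by $\xi_i(n)$ changes the count by at most $D_n$.

The mean count in the ideal gas, divided by $n$, is a Riemann sum of a monotone function of $i/n$ with values in $[0,1]$. The corresponding integral runs $X_i$ for an exponential time of rate $1$. It therefore equals the integral in the statement, and the error is at most $1/n$.

The ideal count is a sum of independent indicators. Symmetrize it and order the nodes by energy. Doob's inequality then bounds the mean supremum of its deviation by $4\sqrt n$. This proves the first bound, and summing over $k$ gives the second. ∎

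#### i. Case when $r/|\omega|$ is an integer

The bracket in (3) equals $1$, so the prediction (1) is exact. Given its energy, $\xi_i(n)$ is binomial with parameters $K$ and $1-(i/n)^{|\omega|F_i}$. Up to $O(\sqrt n)$ links in mean, each node of the network thus behaves as $K$ slots that are independently empty or occupied.

#### ii. Case when $r/|\omega|$ is not an integer

The two functions differ, whatever chemical potential is used in (1). At low energy, (3) tends to $K/r$, whereas (1) tends to $1/|\omega|$. The difference persists as $n\to\infty$.

It also moves the Fermi level. For continuous $G$, the zero-temperature limit of $\int\bar n\,dG=1$ is

$$G(\epsilon_F)=\frac{r}{\lceil r/|\omega|\rceil},\tag{22}$$

while (1) would give $G(\epsilon_F)=|\omega|$. The filled fraction is therefore a staircase in $\omega$. For $r=3$ and $\omega=-0.9$ it is $3/4$, not $0.9$. As $\omega\downarrow-1$ it tends to $r/(r+1)$, not to $1$.

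### B. Low-temperature limit

In a perfect Fermi sea, every node below $\epsilon_F$ is full and every node above it is empty. The number of particles and holes relative to this state is

$$\mathcal E_n=\sum_{i\le n}\big|k_i(n)-K\mathbf 1\{\epsilon_i\le\epsilon_F\}\big|.$$

At $T=0$, each new node selects the $r$ available nodes of lowest energy.

**Corollary 2.** *Suppose that $G$ has a bounded density that is bounded away from zero near the level $\epsilon_F$ of (22). There are positive constants $c,C,T_0$, depending on $r$, $\omega$ and $G$, such that for all $0\le T\le T_0$ and $n\ge C$,*

$$c\,(nT+\sqrt n)\le\mathbb E\,\mathcal E_n\le C\,(nT+\sqrt n).$$

*Proof.* Let $T>0$. Given $\epsilon_i$, the quantity $\xi_i(n)-K\mathbf 1\{\epsilon_i\le\epsilon_F\}$ has a fixed sign. The theorem and the Riemann sum used above give

$$\mathbb E\,\mathcal E_n=n\int\big|r\bar n(\epsilon)-K\mathbf 1\{\epsilon\le\epsilon_F\}\big|\,G(d\epsilon)+O(\sqrt n).\tag{23}$$

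By (3), $r\bar n$ is a fixed function of $(\epsilon-\mu)/T$. It lies strictly between $0$ and $K$ and approaches these limits exponentially. Hence

$$\int\big|r\bar n-K\mathbf 1\{\epsilon\le\mu\}\big|\,dG\le CT.$$

The normalization $\int\bar n\,dG=1$ then gives $|G(\mu)-G(\epsilon_F)|\le CT$. So the integral in (23) is at most $CT$, which proves the upper bound.

For small $T$, the level $\mu$ is close to $\epsilon_F$, and the window $|\epsilon-\mu|\le T$ contributes at least $cT$ to that integral. Thus $\mathbb E\mathcal E_n\ge cnT-C\sqrt n$. By (2), we also have

$$\mathcal E_n\ge\big|rn-K\,\#\{i\le n:\epsilon_i\le\epsilon_F\}\big|-C.$$

The count is binomial with parameters $n$ and $r/K$, so $\mathbb E\mathcal E_n\ge c\sqrt n$ for large $n$. A suitable convex combination of the two lower bounds gives the stated one.

Finally, the energies are almost surely distinct. For fixed $n$, the law of the network therefore converges to the zero-temperature law as $T\downarrow0$. Since the constants do not depend on $T$, the bounds hold at $T=0$. ∎

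## V. Concluding Remarks

For every $r$ and every $-1<\omega<0$, the out-degrees of the Hisakado–Mori network are at distance of order $\sqrt n$ from an ideal gas, uniformly over temperatures and energy distributions. This proves the Fermi degeneracy predicted in [5] and identifies when the proposed occupation function is exact. It also extends the known limit for trees [9] to networks in which a node selects several different nodes, with an error bound that holds at every finite size.

Uniformity in the temperature exposes a crossover that a limit at fixed temperature cannot show. Under the assumptions of Corollary 2, thermal excitations dominate for $T\gg n^{-1/2}$. Cooling below $T\sim n^{-1/2}$ no longer reduces the order of the number of excitations.

The proof uses $r<K<\infty$, so it does not cover $\omega=-1$ or $\omega\ge0$, and we do not claim uniformity of the constants in $\omega$. The limiting distribution of the fluctuations when $T\sqrt n$ is held fixed remains open.
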